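\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{\bfseries On polynomial multiple ergodic averages of nilpotent actions along sums of sparse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the polynomial multiple ergodic averages of a nilpotent action have their usual limit along any sum of boundedly many sequences that are good for von Neumann's ergodic theorem. The number of summands does not depend on how sparse they are. We obtain explicit, arbitrarily thin sequences along which Walsh's theorem, Leibman's theorem and the nil plus null decomposition all hold. We also prove the joint intersectivity conjecture in nilpotent groups for diagonal families, with a number of variables independent of their degree. The proof adapts an argument of Viola on pseudorandom generators.
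\end{abstract}

\section{Introduction}

A \emph{product sequence} is a sequence of functions
\begin{equation}\label{product}
V(n)=f_0\cdot g_1(n)f_1\cdot\ldots\cdot g_k(n)f_k,\qquad n\in\Z^d.
\end{equation}
Here a nilpotent group $G$ acts by measure-preserving transformations on a probability space $(X,\mu)$, and the functions $f_j$ are bounded by $1$. Each $g_j(n)$ is a word $T_1^{p_1(n)}\cdots T_l^{p_l(n)}$, where $T_i\in G$ and the $p_i$ are polynomials with integer coefficients. We call $k$ the \emph{length} of $V$, and the largest degree of an exponent its \emph{degree}. The averages of $V$ are multiple ergodic averages, and $n\mapsto\int V(n)\,d\mu$ is a polynomial multicorrelation sequence. Further notation is collected in Section~\ref{prelim}.

Three theorems hold at this level of generality. Leibman \cite{Lei98} proved multiple recurrence when the exponents vanish at $0$. Walsh \cite{Wal} proved that the averages of $V$ converge in $L^2(\mu)$; we write $\M(V)$ for the limit. Andreevski and Hern\'andez \cite{AH}, building on \cite{Fr15,Wal}, recently proved that for $d=1$
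\begin{equation}\label{nilnull}
\int V(n)\,d\mu=\mathcal N(n)+\mathbf e(n),
\end{equation}
where $\mathcal N$ is a uniform limit of nilsequences and $\mathbf e$ is a null-sequence. This means that the averages of $|\mathbf e|^2$ over long intervals of $\N$ tend to $0$.

Much of the subject asks what remains of these theorems when $n$ is confined to a sparse set \cite{Fr16}. For one transformation there are answers for intersective polynomials \cite{BLL}, for Hardy sequences of polynomial growth \cite{Fr10,Le}, and for IP sets with rational spectrum \cite{KS,HS}. Frantzikinakis and Kuca \cite{FK} treated polynomial and Hardy sequences for two commuting transformations. Frantzikinakis and Sclosa \cite{FS} proved the joint intersectivity conjecture of Bergelson, Leibman and Lesigne \cite{BLL} for commuting transformations and pairwise independent polynomials. For $2$-step nilpotent groups, Koutsogiannis, Kuca and Sun \cite{KKS} studied polynomials of distinct degrees. These works rest on seminorm estimates tailored to the sequence, followed by a structural analysis.

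For the averages of $T^{a(n)}f$, no such work is needed. They have the usual limit in every system exactly when $a$ is \emph{ergodic}, that is, when $\E_{n\in[N]}e(a(n)\theta)\to0$ for all $\theta\in\T\setminus\{0\}$. Examples include $\lfloor n^c\rfloor$ for non-integer $c>0$, some sequences of superpolynomial growth \cite{BKQW}, and random sets containing $n$ with probability $\omega(n)/n$, where $\omega$ tends to infinity slowly \cite{Bou}. Ergodicity does not suffice for general product sequences. The set $\{n:\{\sqrt2n^2\}\in[1/4,3/4]\}$ is ergodic, but recurrence for $T^{n^2}$ fails along it when $T$ is the rotation by $\sqrt2$.

Our main result is that every such obstruction disappears after boundedly many additions. Let $(\nu_N)_N$ be a sequence of finitely supported probability measures on $\Z^d$. Its \emph{bias} is
\[
\sup_{\theta\in\T^d\setminus\{0\}}\ \limsup_{N\to\infty}|\widehat{\nu_N}(\theta)|,
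\]
so ergodic sequences correspond to bias $0$. For a finitely supported probability measure $\rho$, put
\[
\disc(V,\rho)=\sup_{h\in\Z^d}\Big\lVert\sum_n\rho(n)V(n+h)-\M(V)\Big\rVert_{L^2(\mu)}.
\]

\begin{theorem}\label{main}
For all $k,s,D\in\N$ there is $r=r(k,s,D)$ with the following property. Let $V$ be a product sequence on $\Z^d$ of length at most $k$ and degree at most $D$, for a nilpotent group of class at most $s$. If $(\nu^1_N)_N,\ldots,(\nu^r_N)_N$ have bias at most $\varepsilon$, then
\[
\limsup_{N_1\to\infty}\cdots\limsup_{N_r\to\infty}\ \disc\big(V,\nu^1_{N_1}*\cdots*\nu^r_{N_r}\big)\le 5\,\varepsilon^{2^{1-r}}.
\]
\end{theorem}

Thus, for any ergodic sequences $a_1,\ldots,a_r$, the iterated averages of $V(a_1(n_1)+\cdots+a_r(n_r))$ tend to $\M(V)$. In particular, Leibman's recurrence theorem holds with $n$ restricted to any translate of $a_1(\N)+\cdots+a_r(\N)$.

If the Fourier information is uniform in $\theta$, all summands may be taken at one scale. The estimate is then independent of the system.

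\begin{theorem}\label{uniform}
Let $V$ and $r$ be as in Theorem~\ref{main}. Let $\nu_0,\ldots,\nu_r$ and $\kappa_0,\ldots,\kappa_r$ be probability measures on $[N]^d$. Suppose that $\kappa_i\le KN^{-d}$ pointwise and $\norm{\widehat{\nu_i}-\widehat{\kappa_i}}_\infty\le\varepsilon$ for each $i$. Then, for every $h\in\Z^d$,
\[
\Big\lVert\sum_n(\nu_0*\cdots*\nu_r-\kappa_0*\cdots*\kappa_r)(n)\,V(n+h)\Big\rVert_{L^2(\mu)}\le C_{r,d}\,(K\varepsilon^2)^{2^{-r}}.
\]
\end{theorem}

By Hoeffding's inequality and a union bound, $O(\varepsilon^{-2}\log(N/\varepsilon))$ random points of $[N]$ are likely to satisfy the hypothesis with $\kappa_i$ uniform. Hence a single weighted set of $O_\varepsilon((\log N)^{r+1})$ integers approximates a smoothed average at scale $N$ in all these systems at once.

Some sequences carry the required additive structure by themselves. For an integer $b\ge2$, a sequence $a\colon\N\cup\{0\}\to\Z$ is \emph{$b$-additive} if $a(0)=0$ and $a(\sum_i\epsilon_ib^i)=\sum_ia(\epsilon_ib^i)$ for all choices of digits $0\le\epsilon_i<b$. For $b=2$ these are the standard enumerations of IP sets.

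\begin{theorem}\label{additive}
Let $a$ be $b$-additive, and suppose that
\begin{equation}\label{digits}
\sum_{i\ge0}\Big(1-\big|\E_{0\le\epsilon<b}\,e\big(a(\epsilon b^i)\theta\big)\big|\Big)=\infty\qquad\text{for every }\theta\in\T\setminus\{0\}.
\end{equation}
Then, for every product sequence $V$ on $\Z$, with $\mathbf e$ as in \eqref{nilnull},
\[
\lim_{N-M\to\infty}\E_{M\le n<N}V(a(n))=\M(V)\ \text{ in }L^2(\mu),
\qquad
\lim_{N-M\to\infty}\E_{M\le n<N}|\mathbf e(a(n))|^2=0.
\]
\end{theorem}

Condition \eqref{digits} is equivalent to the ergodicity of all the sequences $n\mapsto a(b^Ln)$, $L\ge0$. It places no restriction on growth.

\begin{corollary}\label{thin}
Let $u_0,u_1,\ldots$ be positive integers with $u_i\ge2\sum_{j<i}(2u_j+1)$. For $n=\sum_i\epsilon_i3^i$ written in base $3$, put
\[
a(n)=\sum_i\epsilon_iu_i+\#\{i:\epsilon_i=2\}.
\]
Then $a$ is strictly increasing and satisfies the conclusions of Theorem~\ref{additive}. Given any $\varphi(N)\to\infty$, the $u_i$ can be chosen so that, for all large $N$, every interval of $N$ integers contains at most $\varphi(N)$ values of $a$.
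\end{corollary}

Frantzikinakis \cite{Fr16} asks for explicit fast growing sequences that are good for multiple recurrence and convergence of commuting transformations. Corollary~\ref{thin} gives such sequences for all nilpotent actions, with the correct limit and with arbitrarily few terms in every long interval. They have many short gaps, however, and say nothing about smooth sequences such as $\lfloor n^{\log n}\rfloor$.

Our last application is a local-global principle for recurrence.

\begin{theorem}\label{intersective}
Let $G$ be a nilpotent group of class at most $s$ acting on $(X,\mu)$. Let $g_1,\ldots,g_k\colon\Z^d\to G$ be words as in \eqref{product}, whose exponents have degree at most $D$ and vanish at $0$. Let $R\ge d\cdot r(k,s,D)$, let $p\in\Z[t]^d$ have arbitrary degree, and put
\[
P(n)=p(n_1)+\cdots+p(n_R),\qquad n\in\Z^R.
\]
If $P(n)\equiv0\pmod W$ is solvable for every $W\in\N$, then for every $A$ with $\mu(A)>0$,
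\[
\lim_{N\to\infty}\E_{n\in[N]^R}\ \mu\big(A\cap g_1(P(n))A\cap\cdots\cap g_k(P(n))A\big)>0.
\]
\end{theorem}

Rotations on finite groups show that the congruence condition cannot be dropped. Since $R$ does not depend on $\deg p$, the range of $P$ can have as few as $N^{\delta}$ points of size at most $N$, for any $\delta>0$. This is far outside the range of the circle method.

Two natural goals are not reached. The case $R=1$ of Theorem~\ref{intersective}, which is the nilpotent version of the conjecture in \cite{BLL}, is not proved here. Also, Theorem~\ref{additive} does not cover IP sets with nontrivial spectrum, such as the integers whose decimal digits are all $0$ or $1$. For one transformation and rational spectrum, these are treated in \cite{KS,HS}.

The method uses no uniformity seminorms, characteristic factors or equidistribution on nilmanifolds. Its model is Viola's theorem \cite{Vio}, which followed \cite{BV,Lov}: a sum of $d$ independent small-bias distributions fools polynomials of degree $d$ over a finite field. We replace the degree by the length of the PET induction of Bergelson \cite{Ber} and Leibman \cite{Lei98}. At each step, one summand is used for differencing, and the remaining ones restore the Ces\`aro average, to which the spectral theorem applies. For commuting transformations with linear iterates one can take $r=k$. In that case the idea is close to the use of sumsets to build hypergraph expanders \cite{CTZ}.

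\section{Preliminaries}\label{prelim}

\subsection{Basic tools related to product sequences}

We write $[N]=\{1,\ldots,N\}$, $e(x)=e^{2\pi ix}$ and $\widehat\beta(\theta)=\sum_n\beta(n)e(n\cdot\theta)$, and $\E$ denotes a finite average. Unmarked norms and inner products are those of $L^2(\mu)$. The group acts on functions by $gf=f\circ g^{-1}$. We use the following two theorems.

\begin{theorem}[{\cite[Theorem 5.1]{Wal}, see also \cite{ZK}}]\label{walsh}
The averages of a product sequence $V$ along any F\o lner sequence in $\Z^d$ converge in $L^2(\mu)$ to the same limit $\M(V)$. In particular, if $\kappa_N$ is the uniform measure on $[N]^d$, then $\disc(V,\kappa_N)\to0$.
\end{theorem}

\begin{theorem}[\cite{Lei98}]\label{leibman}
Let $G$ be a nilpotent group acting on $(X,\mu)$, and let $g_1,\ldots,g_k\colon\Z\to G$ be words whose exponents vanish at $0$. If $\mu(A)>0$, then $\mu(A\cap g_1(t)A\cap\cdots\cap g_k(t)A)>0$ for some $t\in\N$.
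\end{theorem}

We also write $\M$ for the mean of a scalar sequence, and $\M(\,\cdot\mid C)$ for the mean on a coset $C=h+Q\Z^d$. The restriction of a product sequence to such a coset is a product sequence of the same length and degree, so these means exist.

Let $U$ be a product sequence. The function $m\mapsto\M\big(\langle U(\cdot+m),U(\cdot)\rangle\big)$ is well defined by Theorem~\ref{walsh}, and it is positive definite. By Herglotz's theorem there is a positive measure $\sigma_U$ on $\T^d$, of mass at most $1$, such that
\begin{equation}\label{spectral}
\M\Big(n\mapsto\Big\lVert\sum_a\beta(a)U(n+a)\Big\rVert^2\Big)=\int_{\T^d}|\widehat\beta|^2\,d\sigma_U
\end{equation}
for every finitely supported real function $\beta$.

\subsection{Polynomial sequences in nilpotent groups}

A product sequence has \emph{depth $0$} if it is constant. For $r\ge1$, we say that $V$ has \emph{depth at most $r$} if the following holds. We can write $V=fU$, with $|f|\le1$ and $U$ a product sequence, and for every $m\in\Z^d$ there is a product sequence $U_m$ of depth at most $r-1$ with
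\begin{equation}\label{depth}
\langle U(n+m),U(n)\rangle=\int U_m(n)\,d\mu\qquad\text{for all }n\in\Z^d.
\end{equation}
By induction, depth at most $r-1$ implies depth at most $r$. The next proposition is the standard PET induction \cite{Ber,Lei98}. We include a proof because we need a uniform bound.

\begin{proposition}\label{pet}
There is $r=r(k,s,D)\ge1$ such that every product sequence of length at most $k$ and degree at most $D$, for a group of class at most $s$, has depth at most $r$.
\end{proposition}

\begin{proof}
Let $\Pi$ be the group of maps $\Z^d\to G$ generated by the maps $T^{p(n)}$ with $T\in G$ and $\deg p\le D$. It is translation invariant. Put $L=sD+1$. We first find subgroups $\Pi=\Pi_0\supset\cdots\supset\Pi_L=\{1\}$ such that
\begin{equation}\label{chain}
u(\cdot+m)\in u\,\Pi_{i+1}\qquad\text{for all }u\in\Pi_i,\ m\in\Z^d,\ 0\le i<L.
\end{equation}
Let $G_0=G$, and for $i\ge1$ let $G_i$ be the term of index $\lceil i/D\rceil$ in the lower central series. Then $[G_i,G_j]\subset G_{i+j}$ and $G_L=\{1\}$. Write $\partial_mu(n)=u(n+m)u(n)^{-1}$. Let $P_i$ be the set of maps $u$ such that $\partial_{m_1}\cdots\partial_{m_j}u$ takes values in $G_{i+j}$ for all $j\ge0$ and all $m_1,\ldots,m_j$. By the Lazard--Leibman theorem (see \cite[Appendix B]{GTZ}), each $P_i$ is a group. Hence $\Pi\subset P_0$. For $u\in P_i$ we have $u^{-1}u(\cdot+m)=(\partial_m(u^{-1}))^{-1}\in P_{i+1}$. So the groups $\Pi_i=\Pi\cap P_i$ satisfy \eqref{chain}.

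After merging equal words, write $V=f_0U$, where $U(n)=\prod_{u\in\mathcal U}u(n)f_u$ and $\mathcal U\subset\Pi\setminus\{1\}$ has at most $k$ elements. The \emph{level} of $u\in\mathcal U$ is the index $i$ with $u\in\Pi_i\setminus\Pi_{i+1}$. Let $w_i$ be the number of cosets $u\Pi_{i+1}$ represented by elements of $\mathcal U$ of level $i$. We call $w=(w_0,\ldots,w_{L-1})$ the \emph{weight}. If $w=0$, then $V$ is constant.

Otherwise, choose $v\in\mathcal U$ of the largest level $i_0$, and set
\[
U_m(n)=v(n)^{-1}\big(U(n+m)\,\overline{U(n)}\big).
\]
This satisfies \eqref{depth}. It has length at most $2k$, and its words are $v^{-1}u$ and $v^{-1}u(\cdot+m)$ for $u\in\mathcal U$. If $u$ has level $i$, then by \eqref{chain} both words lie in the coset $v^{-1}u\Pi_{i+1}\subset\Pi_i$. This coset equals $\Pi_{i+1}$ exactly when $i=i_0$ and $u\in v\Pi_{i_0+1}$. Distinct cosets remain distinct after multiplication by $v^{-1}$. Therefore the weight $w'$ of $U_m$ satisfies $w'_i=w_i$ for $i<i_0$ and $w'_{i_0}=w_{i_0}-1$. In particular, $w'<w$ in the lexicographic order, which is a well-ordering.

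By induction on $w$, the depth is at most $r(w,k)$, where $r(0,k)=0$ and
\[
r(w,k)=1+\max\Big\{r(w',2k):\ w'<w,\ \sum_iw'_i\le2k\Big\}.
\]
The maximum is over a finite set. Since only finitely many weights have sum at most $k$, the proposition follows.
\end{proof}

From now on $r(k,s,D)$ denotes this bound.

\subsection{Means on progressions}

The next two lemmas are needed only for Theorem~\ref{intersective}. For $d=1$, the first follows from \eqref{nilnull}. Its proof is a simplified form of the projection argument in \cite{AH}.

\begin{lemma}\label{continuity}
Let $V$ be a product sequence and let $c(n)=\int V(n)\,d\mu$. For every $\eta>0$ there is $W\in\N$ such that
\[
\big|\M(c\mid h+Q\Z^d)-\M(c\mid h+W\Z^d)\big|\le\eta
\]
for all $h\in\Z^d$ and all positive multiples $Q$ of $W$.
\end{lemma}

\begin{proof}
Among bounded sequences that have a mean on every coset, let $\mathcal S$ be the set of those with the stated property. If $W$ works for $\eta$, then each multiple of $W$ works for $2\eta$. It follows that $\mathcal S$ is a vector space, stable under conjugation and under multiplication by periodic sequences. It is also closed for the seminorm $\norm c_*=\sup_C|\M(c\mid C)|$.

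We use induction on the depth, the constant case being clear. Write $V=fU$ as in \eqref{depth}, so that $c(n)=\langle U(n),\bar f\rangle$. Put $U_C=\M(U\mid C)$, and let $\mathcal B$ be the closed span of all the $U_C$. Replacing $\bar f$ by its projection onto $\mathcal B$ changes no coset mean of $c$. Approximating this projection in $L^2(\mu)$ approximates $c$ in $\norm\cdot_*$. So it suffices to show that $n\mapsto\langle U(n),U_C\rangle$ lies in $\mathcal S$ for each coset $C=h_0+Q_0\Z^d$.

By Theorem~\ref{walsh}, as $N\to\infty$ through multiples of $Q_0$,
\[
Q_0^d\,\E_{m\in[N]^d}1_C(n+m)\,U(n+m)\longrightarrow U_C
\]
in $L^2(\mu)$, uniformly in $n$. Hence $\langle U(n),U_C\rangle$ is a uniform limit of the sequences
\[
Q_0^d\,\E_{m\in[N]^d}1_C(n+m)\,\overline{\int U_m(n)\,d\mu}.
\]
These lie in $\mathcal S$ by the induction hypothesis.
\end{proof}

\begin{lemma}\label{positive}
Let $g_1,\ldots,g_k$ be as in Theorem~\ref{intersective}, let $\mu(A)>0$, and put
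\[
c(m)=\mu(A\cap g_1(m)A\cap\cdots\cap g_k(m)A).
\]
There are $\delta>0$ and $W\in\N$ such that $\M(c\mid h+Q\Z^d)\ge\delta$ whenever $h\in W\Z^d$ and $Q$ is a positive multiple of $W$.
\end{lemma}

\begin{proof}
We claim that there is $L\in\N$ with $\max_{t\in[L]}c(tm)\ge1/L$ for every $m\in\Z^d$.

Write $g_j=\prod_iT_{j,i}^{p_{j,i}}$, and let $p_{j,i,e}$, $1\le e\le D$, be the homogeneous components of $p_{j,i}$. Let $F$ be the free nilpotent group of class $s$ on generators $x_{j,i,e}$, and put $h_j(t)=\prod_i\prod_ex_{j,i,e}^{t^e}$. The homomorphism $\phi_m\colon F\to G$ that sends $x_{j,i,e}$ to $T_{j,i}^{p_{j,i,e}(m)}$ maps $h_j(t)$ to $g_j(tm)$.

If the claim fails, choose for each $L$ a point $m_L$ violating it. The law of $(1_{\phi_{m_L}(\gamma)A})_{\gamma\in F}$ is a shift-invariant measure on $\{0,1\}^F$. Take a weak limit point of these measures. For it, the cylinder $E=\{\omega:\omega_1=1\}$ has measure $\mu(A)$, while $E\cap h_1(t)E\cap\cdots\cap h_k(t)E$ is null for every $t\in\N$. This contradicts Theorem~\ref{leibman} and proves the claim.

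Now average the claim over $m\in W\Z^d$. Since $c\ge0$, for every $W$ we obtain
\[
\frac1L\le\sum_{t\in[L]}\M(c\mid tW\Z^d)\le L^{d+1}\,\M(c\mid W\Z^d).
\]
Take $\delta=\frac12L^{-d-2}$ and apply Lemma~\ref{continuity} with $\eta=\delta$.
\end{proof}

\section{The proof of the main result}

Let $V=fU$ have depth at most $r\ge1$, with $U$ and $U_m$ as in \eqref{depth}. Let $\beta$ be a difference of two finitely supported probability measures. The proofs in this section are based on the identity
\begin{equation}\label{square}
F_\beta(n):=\Big\lVert\sum_a\beta(a)U(n+a)\Big\rVert^2=\sum_{a,a'}\beta(a)\beta(a')\int U_{a-a'}(n+a')\,d\mu.
\end{equation}
It expresses $F_\beta$ through sequences of smaller depth, with coefficients whose absolute values sum to at most $4$. On the other hand, by Cauchy--Schwarz, every finitely supported probability measure $\rho$ satisfies
\begin{equation}\label{cs}
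\Big\lVert\sum_n(\beta*\rho)(n)V(n+h)\Big\rVert^2\le\sum_n\rho(n)F_\beta(n+h).
\end{equation}
Induction on the depth lets us replace $\rho$ on the right by a dense average, and that average depends only on $\widehat\beta$.

\begin{lemma}\label{step}
Let $V=fU$ be as above, let $\alpha$ be a finitely supported probability measure, and let $\eta>0$. There are finitely many product sequences $V_i$ of depth at most $r-1$, and numbers $t_i\ge0$ with $\sum_it_i\le4$, such that
\[
\disc(V,\alpha*\rho)\le\eta+\Big(\eta+\int_{\T^d\setminus\{0\}}|\widehat\alpha|^2\,d\sigma_U+\sum_it_i\disc(V_i,\rho)\Big)^{1/2}
\]
for every finitely supported probability measure $\rho$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the uniform measure on $[N]^d$, and put $\beta=\alpha-\kappa$. We have $\widehat\beta(0)=0$, and $\widehat\kappa(\theta)\to0$ as $N\to\infty$ for every $\theta\ne0$. By Theorem~\ref{walsh}, \eqref{spectral} and dominated convergence, we can fix $N$ so that
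\[
\disc(V,\kappa)\le\eta,\qquad \M(F_\beta)\le\eta+\int_{\T^d\setminus\{0\}}|\widehat\alpha|^2\,d\sigma_U.
\]
The measure $\kappa*\rho$ is a convex combination of translates of $\kappa$, so $\disc(V,\kappa*\rho)\le\eta$. Since $\alpha*\rho=\kappa*\rho+\beta*\rho$, inequality \eqref{cs} gives
\[
\disc(V,\alpha*\rho)\le\eta+\sup_h\Big(\sum_n\rho(n)F_\beta(n+h)\Big)^{1/2}.
\]
Finally, by \eqref{square}, for every $h$,
\[
\sum_n\rho(n)F_\beta(n+h)\le\M(F_\beta)+\sum_{a,a'}|\beta(a)\beta(a')|\,\disc(U_{a-a'},\rho).
\]
The sequences $U_{a-a'}$ and the weights $|\beta(a)\beta(a')|$ do not depend on $\rho$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\varepsilon\le1$. By Proposition~\ref{pet}, it suffices to prove the estimate for every $r$ and every $V$ of depth at most $r$. Let $\Delta_r$ be the supremum of its left-hand side over all such $V$ and all $r$-tuples of sequences of bias at most $\varepsilon$. We regard the empty convolution as the point mass at $0$. Then $\Delta_0=0$, because a sequence of depth $0$ is constant.

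Let $r\ge1$. Fix $N_1$, and apply Lemma~\ref{step} with $\alpha=\nu^1_{N_1}$ and $\rho=\nu^2_{N_2}*\cdots*\nu^r_{N_r}$. The finitely many sequences $V_i$ do not depend on $N_2,\ldots,N_r$. Taking the inner upper limits and then letting $\eta\to0$, we get
\[
\limsup_{N_2\to\infty}\cdots\limsup_{N_r\to\infty}\disc(V,\alpha*\rho)\le\Big(\int_{\T^d\setminus\{0\}}\big|\widehat{\nu^1_{N_1}}\big|^2\,d\sigma_U+4\Delta_{r-1}\Big)^{1/2}.
\]
The measure $\sigma_U$ does not depend on $N_1$. By Fatou's lemma, the upper limit of the integral as $N_1\to\infty$ is at most $\varepsilon^2$. Hence
\[
\Delta_r\le(\varepsilon^2+4\Delta_{r-1})^{1/2}.
\]
This gives $\Delta_1\le\varepsilon$. If $r\ge2$ and $\Delta_{r-1}\le5\varepsilon^{2^{2-r}}$, it gives $\Delta_r\le\sqrt{21}\,\varepsilon^{2^{1-r}}\le5\varepsilon^{2^{1-r}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uniform}]
Put $\tau=K\varepsilon^2$. The left-hand side is at most $2$, so we may assume that $\tau\le1$. Let $\Delta_r$ now be the supremum of the left-hand side over all $V$ of depth at most $r$, all $h$, and all measures satisfying the hypotheses. Again $\Delta_0=0$.

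For $r\ge1$, put $\nu'=\nu_1*\cdots*\nu_r$, $\kappa'=\kappa_1*\cdots*\kappa_r$ and $\beta=\nu_0-\kappa_0$. Then
\[
\nu_0*\nu'-\kappa_0*\kappa'=\kappa_0*(\nu'-\kappa')+\beta*\nu'.
\]
Both terms are supported in $B=[(r+1)N]^d$.

For the first term, note that $\lVert\widehat{\nu'}-\widehat{\kappa'}\rVert_\infty\le r\varepsilon$ and $\norm{\kappa_0}_{\ell^2}^2\le KN^{-d}$. By Cauchy--Schwarz and Plancherel's theorem,
\[
\norm{\kappa_0*(\nu'-\kappa')}_{\ell^1}\le|B|^{1/2}\,(KN^{-d})^{1/2}\,r\varepsilon=r(r+1)^{d/2}\tau^{1/2}.
\]

For the second term we use \eqref{cs}. By \eqref{square} and the definition of $\Delta_{r-1}$,
\[
\sum_n\nu'(n)F_\beta(n+h)\le\sum_n\kappa'(n)F_\beta(n+h)+4\Delta_{r-1}.
\]
Let $\widetilde U(n)=1_B(n)U(n+h)$. For $n$ in the support of $\kappa'$ we have $F_\beta(n+h)=\lVert\sum_a\beta(a)\widetilde U(n+a)\rVert^2$. Moreover, $\kappa'\le KN^{-d}$. Plancherel's theorem for $L^2(\mu)$-valued sequences therefore gives
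\[
\sum_n\kappa'(n)F_\beta(n+h)\le KN^{-d}\,\lVert\widehat\beta\rVert_\infty^2\sum_n\lVert\widetilde U(n)\rVert^2\le(r+1)^d\tau.
\]

Altogether,
\[
\Delta_r\le r(r+1)^{d/2}\tau^{1/2}+\big((r+1)^d\tau+4\Delta_{r-1}\big)^{1/2}.
\]
By induction $\Delta_r\le C_{r,d}\,\tau^{2^{-r}}$, and Proposition~\ref{pet} completes the proof.
\end{proof}

\section{The proofs of the applications}

\subsection{Additive sequences}

\begin{proof}[Proof of Theorem~\ref{additive}]
Let $\alpha_i$ be the law of $a(\epsilon b^i)$ for a uniformly random digit $\epsilon$, and put $\rho_{L,J}=\alpha_L*\cdots*\alpha_{J-1}$. By \eqref{digits}, $\widehat{\rho_{L,J}}(\theta)\to0$ as $J\to\infty$, for every $L$ and every $\theta\ne0$. We claim that
\begin{equation}\label{tails}
\lim_{J\to\infty}\disc(V,\rho_{L,J})=0
\end{equation}
for every $L$ and every product sequence $V$.

We use induction on the depth, the constant case being clear. For $L'>L$, apply Lemma~\ref{step} with $\alpha=\rho_{L,L'}$ and $\rho=\rho_{L',J}$. By the induction hypothesis, $\disc(V_i,\rho_{L',J})\to0$ for each $i$. Letting $J\to\infty$ and then $\eta\to0$, we obtain
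\[
\limsup_{J\to\infty}\disc(V,\rho_{L,J})^2\le\int_{\T\setminus\{0\}}|\widehat{\rho_{L,L'}}|^2\,d\sigma_U.
\]
The right-hand side tends to $0$ as $L'\to\infty$. This proves \eqref{tails}.

Suppose that $n$ is uniform on a block $[jb^J,(j+1)b^J)$. By additivity, the law of $a(n)$ is the translate of $\rho_{0,J}$ by $a(jb^J)$. The interval $[M,N)$ is a union of such blocks and at most $2b^J$ further points. Hence
\[
\limsup_{N-M\to\infty}\norm{\E_{M\le n<N}V(a(n))-\M(V)}\le\disc(V,\rho_{0,J}),
\]
and the first assertion follows from \eqref{tails}.

For the second assertion, put $c(n)=\int V(n)\,d\mu$ and regard $\mathbf e=c-\mathcal N$ as a sequence on $\Z$. By \cite[Proposition 2.4]{Fr15}, every nilsequence is a uniform limit of sequences of the form
\[
c'(n)=\int T^{k_1n}h_1\cdots T^{k_\ell n}h_\ell\,d\mu',
\]
where $T$ is a measure-preserving transformation, the $k_i$ are integers and the $h_i$ are bounded. Given $\eta>0$, choose such a sequence with $\norm{\mathcal N-c'}_\infty\le\eta$.

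Expanding the square shows that $|c-c'|^2$ is a linear combination of integrals of product sequences, for nilpotent actions on product spaces. By the first assertion, its averages along $a$ tend to $\M(|c-c'|^2)$. This mean can be computed on intervals of $\N$, where $\mathbf e$ is null, so it is at most $\eta^2$. Since $|\mathbf e|\le|c-c'|+\eta$, we conclude that
\[
\limsup_{N-M\to\infty}\E_{M\le n<N}|\mathbf e(a(n))|^2\le4\eta^2.
\]
As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{thin}]
The sequence is $3$-additive, and the $i$th digit contributes $0$, $u_i$ or $2u_i+1$. Fix $\theta\ne0$. The continuous function $x\mapsto|1+e(x)+e(2x+\theta)|/3$ on $\T$ never takes the value $1$, so its maximum is less than $1$. Taking $x=u_i\theta$, we see that the terms in \eqref{digits} are bounded away from $0$. Hence Theorem~\ref{additive} applies.

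Suppose that $n<n'$, and let $i$ be the highest position at which their digits differ. Then
\[
a(n')-a(n)\ge u_i-\sum_{j<i}(2u_j+1)\ge u_i/2.
\]
So $a$ is strictly increasing, and an interval of at most $u_L/2$ integers contains at most $3^L$ of its values. To obtain the last assertion, choose each $u_L$ so large that $\varphi(N)\ge3^{L+1}$ for all $N>u_L/2$.
\end{proof}

\subsection{Jointly intersective polynomials}

\begin{proof}[Proof of Theorem~\ref{intersective}]
The limit exists by Theorem~\ref{walsh}. We will find a coset in $\Z^R$ on which $P$, after rescaling, is a sum of $r=r(k,s,D)$ sequences of small bias.

\medskip\noindent\emph{Step 1: reduction to independent polynomials.}
Let $\Lambda$ be the intersection of $\Z^d$ with the rational span of the non-constant coefficients of $p$. The quotient $\Z^d/\Lambda$ is free abelian, and the image of $P$ in it is the constant $Rp(0)$. By hypothesis this constant is divisible by every $W$, so $p(0)\in\Lambda$. If $\Lambda=0$, there is nothing to prove. Otherwise we choose a basis of $\Lambda$ and restrict the $g_j$ to $\Lambda$. Since $W\Z^d\cap\Lambda=W\Lambda$, all the hypotheses persist. We may therefore assume that the $d$ components of the derivative $p'$ are linearly independent.

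Let $c$, $\delta$ and $W$ be as in Lemma~\ref{positive}. Choose $a\in\Z^R$ with $P(a)\in W\Z^d$. Split the first $dr$ indices into $r$ blocks of size $d$. Let $A_l$ be the $d\times d$ matrix whose columns are the vectors $p'(a_i)$, for $i$ in the $l$th block. By linear independence, $J_l=\det A_l$ is a nonzero polynomial in these $a_i$. After changing $a$ within its class modulo $W$, we may assume that every $J_l$ is nonzero.

\medskip\noindent\emph{Step 2: a change of variables.}
Let $w$ be a large integer, to be chosen later, and put $Q=W\cdot w!\cdot\prod_l|J_l|^3$. For the variables $n^{(l)}\in\Z^d$ in the $l$th block, substitute
\begin{equation}\label{subst}
n^{(l)}=a^{(l)}+\frac Q{J_l}\adj(A_l)\,y_l,\qquad y_l\in\Z^d.
\end{equation}
For $i>dr$, substitute $n_i=a_i+Qz_i$. Then $(y,z)\mapsto n$ parametrizes a coset of a subgroup of finite index in $\Z^R$. By Taylor expansion,
\[
P(n)=P(a)+Q\big(\Phi_1(y_1)+\cdots+\Phi_r(y_r)+\Psi(z)\big),\qquad
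\Phi_l(y)=y+\frac Q{J_l^2}\,S_l(y).
\]
Here $\Psi$ and $S_l$ are polynomial maps with integer coefficients, and $S_l$ has no terms of degree less than $2$. Every prime that divides $Q$ also divides $Q/J_l^2$.

\medskip\noindent\emph{Step 3: the bias.}
Let $\nu^l_N$ be the law of $\Phi_l(y)$, for $y$ uniform on $[N]^d$. We show that the bias of $(\nu^l_N)_N$ tends to $0$ as $w\to\infty$.

If $\theta\in\T^d$ has an irrational coordinate, then $\theta\cdot\Phi_l$ has an irrational linear coefficient. In this case $\widehat{\nu^l_N}(\theta)\to0$ by Weyl's theorem.

Now let $\theta$ have finite order $q>1$. Write $q=q_1q_2$, where all prime factors of $q_1$ divide $Q$ and $q_2$ is coprime to $Q$. The limit of $\widehat{\nu^l_N}(\theta)$ is a complete exponential average modulo $q$. By the Chinese remainder theorem, it is a product of averages modulo $q_1$ and $q_2$. For each prime $\ell\mid Q$, the map $\Phi_l$ is the identity plus $\ell$ times an integer polynomial map, so it permutes $(\Z/\ell^j\Z)^d$ for every $j$. Hence the first factor vanishes if $q_1>1$.

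It remains to consider $q$ coprime to $Q$, in which case $q>w$. Then \eqref{subst} is a bijection modulo $q$, and there is $\theta'$ of order $q$ with $Q\theta'=\theta$. Consequently
\[
\lim_{N\to\infty}\big|\widehat{\nu^l_N}(\theta)\big|=\big|\E_{t\in[q]}\,e(\theta'\cdot p(t))\big|^d.
\]
The matrix of non-constant coefficients of $p$ has a nonzero $d\times d$ minor $H$. So the non-constant coefficients of $\theta'\cdot p$ have least common denominator at least $q/|H|$. By Hua's bound for complete exponential sums \cite[Theorem 7.1]{Vau}, the last average tends to $0$ as $q\to\infty$, uniformly in $\theta'$. This proves the claim.

\medskip\noindent\emph{Step 4: conclusion.}
Fix $w$ so large that all $r$ sequences have bias at most $\varepsilon$, where $5\varepsilon^{2^{1-r}}<\delta/2$. Consider the product sequence
\[
V(m)=1_A\cdot\prod_{j=1}^kg_j(P(a)+Qm)1_A,
\]
which has length $k$ and degree at most $D$. By Lemma~\ref{positive},
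\[
\int\M(V)\,d\mu=\M(c\mid P(a)+Q\Z^d)\ge\delta.
\]
By Theorem~\ref{main}, there are arbitrarily large $N_1,\ldots,N_r$ with
$\disc(V,\nu^1_{N_1}*\cdots*\nu^r_{N_r})<\delta/2$. For these, and for every $z$,
\[
\E_{y_1\in[N_1]^d}\cdots\E_{y_r\in[N_r]^d}\ c(P(n))\ge\delta/2.
\]
Boxes whose sides all tend to infinity form a F\o lner sequence. So, by Theorem~\ref{walsh}, the mean of $c\circ P$ on the coset from Step 2 is at least $\delta/2$. This coset has positive density in $\Z^R$ and $c\ge0$. Hence the mean of $c\circ P$ on $\Z^R$ is positive.
\end{proof}

\end{document}
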